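\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Random Surface Subgroup Theorem~\ref{thm:existence}}
\newtheorem*{thmB}{Least Genus Theorem~\ref{thm:genus}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\T{\mathcal T}
\def\V{\mathcal V}

\begin{document}

\title{Random graphs of hyperbolic groups contain surface subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random graph of non-elementary hyperbolic groups with free edge groups contains a surface subgroup. For free vertex groups we find the least genus of such a subgroup, asymptotically.
\end{abstract}

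\maketitle

\section{Introduction}

Gromov asked whether a hyperbolic group with one end must contain the fundamental group of a closed hyperbolic surface. The answer is yes for closed hyperbolic $3$-manifold groups \cite{KM}, for random groups and random ascending HNN extensions of free groups \cite{CW_random,CW_LP}, and for graphs of free groups with cyclic edge groups \cite{Wilton}. Calegari and Wilton \cite{CWi} found a surface subgroup, with probability $1-O(e^{-Cn})$, in a graph of free groups whose edge maps send generators to random words of length $n$.

We strengthen their theorem in two ways. First, the vertex groups may be {\em arbitrary} non-elementary hyperbolic groups. They may have torsion or property (T), so the groups we treat need not be cubulated, and the vertex groups need not be known to contain surfaces. Second, we produce surfaces of genus $O(n/\log n)$, and in the setting of \cite{CWi} we prove that their genus is {\em optimal}, including the constant.

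\subsection{Precise statement of main theorems}

Let $A$ be a non-elementary hyperbolic group with a finite symmetric generating set. Its {\em entropy} $h>0$ is the exponential growth rate of its spheres. A {\em random homomorphism of length $n$} from the free group $F_k$ to $A$ sends the basis to independent uniform elements of the sphere of radius $n$.

Fix a finite connected graph with at least one edge. Put such a group, with its generating set, at each vertex, and a free group of finite positive rank on each edge. Choose the edge maps to be independent random homomorphisms of length $n$. They are injective with probability $1-O(e^{-Cn})$, and we call the resulting fundamental group $H$ a {\em random graph of hyperbolic groups of length $n$}. Write $h_e^-$ and $h_e^+$ for the entropies at the two ends of an edge $e$, which may be a loop, and put
$$\mathfrak h=\min_e\ (h_e^-+h_e^+)/2 .$$
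A free group of rank $l\ge2$ with a free basis has entropy $\log(2l-1)$, and for such vertex groups this is the model of \cite{CWi}. All our surfaces are orientable.

\begin{thmA}
Let $H$ be a random graph of hyperbolic groups of length $n$. With probability $1-O(e^{-Cn})$, the group $H$ has a closed hyperbolic surface subgroup which is not conjugate into a vertex group. For every $\epsilon>0$, with probability tending to $1$, there is one of genus at most $(1+\epsilon)\mathfrak h\, n/\log n$.
\end{thmA}

\begin{thmB}
Suppose the vertex groups are free of rank at least $2$, with free bases. Let $g(H)$ be the least $g\ge1$ such that $H$ contains the closed orientable surface group of genus $g$. Then
$$g(H)\cdot\frac{\log n}{n}\longrightarrow \mathfrak h\qquad\text{in probability.}$$
\end{thmB}

For example, the smallest surface in a random amalgam of two free groups of rank $2$ has genus asymptotic to $n\log 3/\log n$. We prove the matching lower bound only for free vertex groups; see Remark~\ref{rem:limits}.

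\subsection{Methods and earlier work}

As in \cite{CWi}, we glue two folded fatgraphs, each bounding $w$ and $w^{-1}$ for a generator $w$ of an edge group. Our certificate of injectivity is a coarse form of the $f$-folded condition of \cite{CW_LP,CWi}. In \cite{CWi} the fatgraphs are supplied by the free group construction of \cite{CW_LP}, and no genus bound is stated. We build them differently: ours consist mainly of circles labeled by powers of one fixed element, joined by edges of length almost $h^{-1}\log n$. Errors are absorbed by a reservoir of short loops pinched off from $w$, an idea due to Calegari--Walker \cite{CW_LP,CW_random}.

The scale $n/\log n$ appears in the theorem of Calegari--Walker \cite{CW_rigidity} that a random word in the commutator subgroup of a free group has stable commutator length about $hn/(6\log n)$. That theorem concerns surfaces of unbounded degree. Our lower bound needs a different argument, because a surface may run over the same random letters several times, so that its matching conditions are dependent. We measure the dependence by a quotient graph, similar to the adjunction space of Louder--Wilton \cite{LW}, and add two estimates in which the rank of this graph occurs with opposite signs.

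\section{Hyperbolic groups}

\subsection{Broken geodesics}\label{ss:broken}

In \S\S2--4 we fix $A$ as above and a rank $k\ge1$. Write $|g|$ for word length and $(g|g')$ for the Gromov product at $1$, and fix $\delta$ with $(g|g'')\ge\min\{(g|g'),(g'|g'')\}-\delta$.

The construction depends on a large constant $L$. In these three sections $O(1)$ denotes a quantity bounded in terms of $A$ alone, {\em independently of $L$}, and $L$ is chosen much larger than the finitely many such quantities that occur. Constants $C,c>0$ may depend on anything but $n$.

We use the following standard fact \cite{Gromov}. Suppose that points $x_i$ satisfy $(x_{i-1}|x_{i+1})_{x_i}\le K$, and that each $d(x_i,x_{i+1})$ exceeds $4K$ by a constant depending only on $A$. Then for $i<j$ the {\em broken geodesic} through $x_i,x_{i+1},\dots,x_j$ has length at most $2d(x_i,x_j)$, and lies at Hausdorff distance $K+O(1)$ from a geodesic with the same endpoints.

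\subsection{Loops in the automaton}

By Coornaert \cite{Coornaert}, the sphere of radius $n$ has between $e^{hn}$ and $Ce^{hn}$ elements. By Cannon \cite{Cannon}, there is a finite directed graph, with edges labeled by generators, whose paths from an initial vertex spell geodesics and are in bijection with $A$. We may assume that every vertex is accessible. Then every path spells a geodesic, and there are at most $Ce^{hn}$ paths of length $n$.

A strongly connected component is {\em maximal} if its spectral radius is $e^h$. Choose one vertex in each maximal component, and call the set of chosen vertices $\V$. For $v\in\V$, let $\Gamma_v$ be the set of loops at $v$, which we identify with the elements they spell. We quote two facts.
\begin{enumerate}
\item No path joins two different maximal components \cite{CF}.
\item There is a finite symmetric set $B\subset A$ with $A=B\,\Gamma_v\,B$. This is the {\em thickness} of the automaton; see \cite[\S4]{GMM} and \cite[\S6]{GTT}.
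\end{enumerate}
Let $\P_v$ be the law of the Markov chain of maximal entropy on the component of $v$, started at $v$. It gives each path $\gamma$ from $v$ in this component a probability comparable to $e^{-h|\gamma|}$.

\subsection{Standard elements}

We make the following choices for each $v\in\V$. Take a nontrivial loop $y\in\Gamma_v$. By thickness, some $x\in\Gamma_v$ lies outside the virtually cyclic stabilizer of $\{y^{\pm\infty}\}$. The four points $y^{\infty}$, $y^{-\infty}$, $xy^{\infty}$, $x^{-1}y^{-\infty}$ are then distinct; the last two differ because $y^sxxy^s$ is geodesic for all $s$. Put
$$z=y^s,\qquad \alpha=y^sx,\qquad \beta=xy^s .$$
Also take $10|B|^2+20$ pairwise independent elements of infinite order, and let $\T$ consist of their $s$-th powers and the inverses of these. Choose $s$ so that all these elements have length at least $10L$.

Within each of the families $\{z,z^{-1},\beta,\alpha^{-1}\}$ and $\T$, distinct members have Gromov product at most a constant $K_0$ independent of $s$. Put $K=K_0+2\delta$. Say that $g,g'$ {\em diverge} if $(g|g')\le K$, and that $g$ {\em starts like} $g'$ if $(g|g')\ge L/2$. Hyperbolicity gives two rules.
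\begin{itemize}
\item Elements which start like distinct members of one family diverge.
\item Any element diverges from all but at most one member of $\T$.
\end{itemize}

\section{Folded fatgraphs}

\subsection{Fatgraphs over a group}

A {\em fatgraph} is a finite graph $Y$ with the half-edges at each vertex cyclically ordered. It is the spine of an oriented surface $S(Y)$. It is {\em over $A$} if its oriented edges are labeled by elements of $A$, with reversal inverting the label. The {\em directions} at a vertex are the labels of the outgoing edges.

\begin{definition}
A fatgraph over $A$ is {\em folded} if all labels have length at least $L$ and the directions at each vertex pairwise diverge.
\end{definition}

The labels define an equivariant map from the vertices of the universal cover $\widetilde Y$ of a component to $A$. If $Y$ is folded, reduced paths go to broken geodesics. So this map is a quasi-isometric embedding, and the fundamental group of the component injects in $A$.

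\subsection{Maps of surfaces}

Let $w\in G\le A$. Suppose that $\partial S(Y)$ reads a cyclic word $\Omega$, with product conjugate to $w$, together with its inverse $\overline\Omega$. Lift $\Omega$ to a $\langle w\rangle$-invariant path $\ell$ in $A$. Each boundary line of $\widetilde Y$ maps to a translate $g\ell$, and so determines a coset $g\langle w\rangle$. Call $Y$ {\em boundary incompressible} for $G$ if, in each component, distinct boundary lines determine distinct cosets $gG$.

\begin{lemma}\label{lem:glue}
Let $\phi_\pm:F_k\to A_\pm$ be the two injections of an edge group in a graph of groups $H$, and let $a$ be a basis element of $F_k$. Suppose $Y_\pm$ is a folded fatgraph over $A_\pm$ bounding $\phi_\pm(a)$ and its inverse, boundary incompressible for $\phi_\pm(F_k)$, and with $\chi<0$ on every component. Then $H$ contains the fundamental group of a closed surface $S$ with $0<-\chi(S)\le-\chi(Y_-)-\chi(Y_+)$, not conjugate into a vertex group.
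\end{lemma}
\begin{proof}
Glue $S(Y_-)$ to $S(Y_+)$ along their boundaries, reversing orientation, and let $S$ be a component. The gluing curves split $\pi_1S$ as a graph of groups, and there is an equivariant map from its Bass--Serre tree to that of $H$. Boundary incompressibility says that this map is locally injective, so it is an embedding. An element of the kernel of $\pi_1S\to H$ therefore fixes a vertex, and is trivial because the $Y_\pm$ are folded. Elements which are hyperbolic on the first tree remain so on the second.
\end{proof}

\subsection{Marked words}

Let $L'$ be the maximum of $10kL$, $|z|$ and the lengths of the members of $\T$. A {\em cell} is a sequence $\lambda=(l_1,\dots,l_d)$ with $3\le d\le6$ and $L\le|l_i|\le L'$, such that $l_i^{-1}$ and $l_{i+1}$ diverge for all $i$ modulo $d$. There are finitely many cells.

\begin{lemma}\label{lem:special}
For each cell $\lambda$ there are distinct $t^{-1},t',u_1,\dots,u_{10}\in\T$ and elements $b,b'\in B$ such that each $u_j^{-1}$ diverges from $l_1$ and $l_d^{-1}$, and
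$$\omega_{\lambda,j}:=b\,t\,u_j\,l_1\cdots l_d\,u_j^{-1}\,t'\,b'\in\Gamma_v .$$
The division points of the factorization
\begin{equation}\label{eq:special}
\beta\,\omega_{\lambda,j}\,\alpha=(\beta bt)\cdot u_j\cdot l_1\cdots l_d\cdot u_j^{-1}\cdot(t'b'\alpha)
\end{equation}
lie within $O(1)$ of the geodesic path $\beta\omega_{\lambda,j}\alpha$. The elements $\beta bt$, $(\beta bt)^{-1}$, $t'b'\alpha$, $(t'b'\alpha)^{-1}$ have length at least $L$ and start like $\beta$, $t^{-1}$, $t'$, $\alpha^{-1}$ respectively.
\end{lemma}
\begin{proof}
Fix $t,t'$ with $t^{-1}\ne t'$. The distinctness and divergence conditions exclude at most four choices of $u\in\T$. For each remaining choice thickness provides a pair $(b,b')$, and some pair occurs ten times. The sequence $t,u_j,l_1,\dots,l_d,u_j^{-1},t'$ is a broken geodesic, and its endpoints are within $O(1)$ of those of $\omega_{\lambda,j}$. So it follows $\omega_{\lambda,j}$ within $O(1)$. The remaining claims follow because $\beta\omega_{\lambda,j}\alpha$ is geodesic.
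\end{proof}

We call the elements $\beta\omega_{\lambda,j}\alpha$ {\em special}. Let $C_1$ be the number of pairs $(\lambda,j)$.

\begin{definition}
A {\em marked word} is a cyclic word
$$g_1z^{2\kappa_1}g_2z^{2\kappa_2}\cdots g_Nz^{2\kappa_N},\qquad \kappa_i\in\{0,1\},$$
with $|g_i|\ge20L$, $(g_i|\beta)\ge L$ and $(g_i^{-1}|\alpha^{-1})\ge L$. The $g_i$ are its {\em gaps}, and $z^{2\kappa_i}$ is a {\em marker} of {\em kind} $\kappa_i$. The {\em type} of the $i$-th gap is $(\kappa_{i-1},g_i,\kappa_i)$, and the {\em opposite} type is $(1-\kappa_{i-1},g_i,1-\kappa_i)$.

Match as many as possible of $g_2,\dots,g_N$ in pairs of opposite types. The {\em defect} $D$ is the total length of the unmatched gaps, including $g_1$. The word is {\em rich} if for each special $g$ there are at least $C_1D$ matched pairs with types $(0,g,0)$ and $(1,g,1)$.
\end{definition}

\subsection{Building the fatgraph}

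\begin{proposition}\label{prop:build}
Take a rich marked word, and cut a geodesic for each unmatched gap into at least three pieces, with lengths in $[L,10kL]$. Then there is a folded fatgraph $Y$ with $\chi<0$ on each component and
$$-\chi(Y)\le N+CD,$$
which bounds a word $\Omega$ and its inverse. Here $\Omega$ is obtained from the marked word by making the given cuts, writing each $z^2$ as two letters, and factoring some special gaps as in \eqref{eq:special}.
\end{proposition}
\begin{proof}
Regard $\Omega$ and its mirror image $\overline\Omega$ as oriented circles divided into letters. We glue the letters in inverse pairs, and each pair becomes an edge of $Y$. At every stage the unglued letters form {\em free loops}. A half-edge already made, whose vertex lies on a free loop, is a {\em tag}.

\smallskip
{\em Step 1: the reservoir.} For each $(\lambda,j)$, select $D$ matched pairs of types $(0,g,0)$ and $(1,g,1)$, where $g=\beta\omega_{\lambda,j}\alpha$. Richness lets us make these selections disjoint. Factor each selected gap as in \eqref{eq:special} and glue $u_j$ to $u_j^{-1}$, both in $\Omega$ and in $\overline\Omega$. This pinches off $2D$ copies of $\lambda$ with tag $u_j^{-1}$ at the base point, and their mirror images.

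What remains of a selected gap reads $(\beta bt)(t'b'\alpha)$, which does not depend on $j$. Rematch the selected gaps for $\lambda$, pairing those of index $j$ between markers of kind $0$ with those of index $j+1$ (modulo $10$) between markers of kind $1$.

\smallskip
{\em Step 2: matched gaps.} For each matched pair, glue each of its two gaps in $\Omega$ to the other gap in $\overline\Omega$. In the middle of a selected pair this makes vertices whose four directions start like $t^{-1},t',u_j,u_{j+1}$, and so diverge.

The free loops outside the reservoir can now be described as follows. Take the circle of the marked word, delete the matched gaps, and for each matched pair identify the two initial ends and the two terminal ends. The result is a union of circles, and each of them occurs as a free loop once with each orientation. There is a tag starting like $\beta$ at each identified initial end, and one starting like $\alpha^{-1}$ at each identified terminal end.

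Two markers which meet at an identified end have opposite kinds, and both point into that end or both point out of it. Hence, in a maximal run of consecutive markers, those of kind $1$ all point the same way. Collapse the markers of kind $0$. The run then reads an even power of $z$, and its tags are at even positions. At any one position, the tags and the adjacent unmatched gaps supply at most one direction starting like $\beta$ and at most one starting like $\alpha^{-1}$. These diverge from each other and from $z^{\pm1}$.

\smallskip
{\em Step 3: unmatched gaps.} Consider one of the circles above which contains an unmatched gap, and view it as the boundary of a disk. Cut off each run which reads a nonzero power of $z$ by a chord of two letters, labeled so that run and chord together read $z^{2i}$ with no cancellation. What is left is a polygon whose sides are chords and pieces of unmatched gaps. Triangulate it in a zigzag, so that each corner meets at most two diagonals.

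Label the diagonals one at a time by members of $\T$, so that at both ends the new direction diverges from all directions already present. These include the tags, and $z^{\pm1}$ at the ends of a chord. At most twelve labels are excluded each time. Consecutive pieces of a gap diverge, since they come from a geodesic. So each triangle, read from any corner in either direction, is a cell. Over all the circles there are fewer than $D$ triangles.

Orient the circle, and read each triangle with the opposite orientation. For each triangle take a copy of the corresponding cell from the reservoir. Choose its tag to diverge from the directions already present at its base corner; there are at most eight of these, and ten tags to choose from. Glue these cells to one another along the diagonals, and to the free loop along the pieces. Make the mirror image gluing on the oppositely oriented loop. The letters left free are the runs and the chords, and they close up into loops reading even powers of $z$, with all tags at even positions.

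\smallskip
{\em Step 4: closing up.} Every free loop outside the reservoir now reads an even power of $z$, and has a mirror image. Glue the two together with a shift of one letter. Each resulting vertex receives tags from only one of the two loops, so its directions diverge.

For each $(\lambda,j)$, between $D$ and $2D$ reservoir loops are unused. List the unused copies of $\lambda$ cyclically, grouped by $j$, and glue each to the mirror image of the copy $2D$ places later. The two tags which meet are distinct members of $\T$. They diverge from each other and from $l_1$ and $l_d^{-1}$.

\smallskip
All letters are now glued, and we have checked that $Y$ is folded. The shifted gluings make disjoint circles in $Y$, and there are at most $N+CD$ edges outside these circles. This bounds $-\chi(Y)$. No vertex has valence $1$, and both boundary components pass through vertices of valence at least $3$. So each component has $\chi<0$.
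\end{proof}

\section{Random subgroups}

\subsection{Random homomorphisms}

Let $w=w_1,w_2,\dots,w_k$ be independent uniform elements of length $n$, and let $G$ be the group they generate. Let $\tau=\tau(n)\le n/100$ be an integer tending to infinity.

\begin{lemma}\label{lem:cancel}
With probability $1-O(e^{-c\tau})$, the $2k$ elements $w_i^{\pm1}$ have pairwise Gromov products at most $\tau$. In this case they freely generate $G$, for large $n$.
\end{lemma}
\begin{proof}
At most $Ce^{h(n-\tau)}$ elements of length $n$ have Gromov product greater than $\tau$ with a given element. If $(w|w^{-1})>\tau$, then $w=pw'p'^{-1}$ with $|p|=\tau$, $d(p,p')=O(1)$ and $|w'|=n-2\tau$. This again leaves $Ce^{h(n-\tau)}$ possibilities. Freeness follows from \S\ref{ss:broken}.
\end{proof}

\begin{lemma}\label{lem:chain}
With probability $1-O(e^{-c\tau})$, the path for $w$ visits $\V$ during both $[2\tau,3\tau]$ and $[n-\tau,n]$. In this case let $v$ be the first vertex of $\V$ visited from time $2\tau$ on, and let $\gamma$ consist of the next $n-5\tau$ steps. Then $\gamma$ stays in the component of $v$, and each possible value of $\gamma$ has probability at most $C\,\P_v(\gamma)$.
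\end{lemma}
\begin{proof}
Deleting $\V$ lowers the spectral radius, so at most $Ce^{(h-c)j}$ paths of length $j$ avoid $\V$. This gives the first claim. The path $\gamma$ stays in one component because no path joins two maximal components. The number of $w$ with a given $\gamma$, starting at time $2\tau+j$, is at most $Ce^{h(n-|\gamma|)}e^{-cj}$. Sum over $j$ and divide by $e^{hn}$.
\end{proof}

\subsection{Random markings}

Put $\mu_\kappa=\alpha z^{2\kappa}\beta\in\Gamma_v$. We look for factorizations of the path for $w$ of the form
\begin{equation}\label{eq:parse}
w=w'\,U_1\mu_{\kappa_1}U_2\mu_{\kappa_2}\cdots U_N\mu_{\kappa_N}\,w'',\qquad U_i\in\Gamma_v,
\end{equation}
with $|w'|,|w''|\ge2\tau$ and $|w'|+|w''|+|U_1|\le8\tau$. Set $g_1=\beta w''w'U_1\alpha$ and $g_i=\beta U_i\alpha$ for $i\ge2$. If $(w|w^{-1})\le\tau$, then only $\tau+O(1)$ letters cancel on each side between $w''$ and $w'$. So we get a marked word for the conjugacy class of $w$, with $|g_1|\le9\tau$.

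\begin{proposition}\label{prop:marking}
\begin{enumerate}
\item There is $\theta>0$ such that, for $\tau=\lfloor\theta n\rfloor$, with probability $1-O(e^{-Cn})$ some factorization \eqref{eq:parse} gives a rich marked word.
\item Let $0<\epsilon<1$ and $\tau=\lfloor n^{3/4}\rfloor$. With probability tending to $1$, some factorization \eqref{eq:parse} gives a rich marked word with $D=o(n/\log n)$ and $N\le(1+o(1))\,hn/((1-\epsilon)\log n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:cancel} and \ref{lem:chain}, it suffices to find the part of \eqref{eq:parse} between $w'$ and $w''$ as an initial segment of a path with law $\P_v$, of length between $n-7\tau$ and $n-5\tau$. We may use extra randomness to find it.

Put $p=\min_\kappa\P_v(\mu_\kappa)$. We read the path in rounds, each with a parameter $T\ge0$. A round begins at $v$, and first waits $T$ steps. After that, at each visit to $v$, it starts a {\em trial} with probability $1/2$. A trial picks $\kappa\in\{0,1\}$ uniformly. If the next steps spell $\mu_\kappa$, it succeeds with probability $p/\P_v(\mu_\kappa)$; otherwise it fails. After a failure we wait $|\mu_1|$ steps before resuming. After a success the round ends, at the end of $\mu_\kappa$, having read a path $U\mu_\kappa$.

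The rounds are independent. A trial succeeds with either kind with the same probability $p/2$, and all steps inspected by earlier trials lie in $U$. Hence $\kappa$ is uniform and independent of $U$. Moreover $|U|-T$ has an exponential tail, uniformly in $T$. If $T=0$, every loop at $v$ occurs as $U$ with positive probability.

Given the parameters of the rounds, let $N$ be the largest number of rounds whose expected total length is at most $n-6\tau$. The types of $g_2,g_3,\dots$ form a $1$-dependent sequence, and opposite types are equally likely.

(1) Take $T=0$ throughout and $\theta\le1/100$. Choose $M$ so that the gaps longer than $M$ contribute at most $\theta$ to the expected length of a gap. We apply Cram\'er's large deviation bound, separately to even and odd indices. With probability $1-O(e^{-Cn})$ all of the following hold.
\begin{itemize}
\item The total length is in the required range, and $|U_1|\le\tau$.
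\item The gaps $g_i$ with $i\ge2$ and $|g_i|>M$ have total length at most $2\theta n$.
\item The finitely many shorter types occur so nearly equally often with their opposites that their unmatched gaps have total length at most $\theta n$.
\item Each type with a special gap occurs at least $\eta n$ times, where $\eta>0$ is independent of $\theta$.
\end{itemize}
Then $D\le12\theta n$, and the word is rich once $12\theta C_1\le\eta$.

(2) Take $T=0$ for the first $N_0=\lfloor n/\log^2n\rfloor$ rounds, and $T=\lfloor(1-\epsilon)h^{-1}\log n\rfloor$ afterwards. Then $N\le N_0+n/T$. The total length has variance $O(n)$, so it is in the required range, and $|U_1|\le\tau$, with probability tending to $1$.

The $U_i$ longer than $(1-\epsilon/2)h^{-1}\log n$ have expected total length $O(n^{1-c})$. The others take $O(n^{1-\epsilon/2})$ values. Condition on all the $U_i$. If a value occurs $\nu$ times, the difference between the counts of two opposite types with this value is a sum of $\nu$ centered $1$-dependent variables bounded by $1$. Its second moment is at most $3\nu$. By Cauchy--Schwarz, the expected number of unmatched gaps with these values is $O(n^{1-\epsilon/4})$.

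Thus $D$ has expectation $O(n^{1-c})$, after decreasing $c$, and $D=o(N_0)$ with probability tending to $1$. With probability tending to $1$, each type with a special gap also occurs at least $cN_0$ times in the first $N_0$ rounds. So the word is rich.
\end{proof}

\subsection{Boundary incompressibility}

We may choose where to cut the gap $g_1$. We use this freedom to keep the vertices of $Y$ away from the places where $G$ branches off the axis of $w$.

\begin{proposition}\label{prop:incompressible}
Suppose the conclusion of Lemma~\ref{lem:cancel} holds, and that \eqref{eq:parse} gives a rich marked word. For large $n$, the cuts in Proposition~\ref{prop:build} can be chosen so that $Y$ is boundary incompressible for $G$.
\end{proposition}
\begin{proof}
For each $f\in\{w_j^{\pm1}:j\ge2\}$, let $p_f$ be a center of the triangle with vertices $w^{-1},w,f$. These $2k-2$ points lie within $\tau+O(1)$ of $1$. We arrange that every vertex of the invariant path $\ell$ is at distance at least $L/2$ from every $p_f$.

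By Lemma~\ref{lem:special}, the vertices other than the cut points of $g_1$ lie within $O(1)$ of the $\langle w\rangle$-translates of the part of $w$ between times $2\tau$ and $n-2\tau$. They are therefore at distance at least $2\tau-O(1)$ from $1$, and so far from the $p_f$. Only one lift of $g_1$ comes within $2\tau$ of $1$. Each $p_f$ forbids an interval of length at most $L$ on it, so we can cut it at allowed points into pieces with lengths in $[L,10kL]$.

Suppose two distinct boundary lines of $\widetilde Y$ determine the same coset of $G$. After translating, their images are $\ell$ and $g\ell$ with $g\in G$. If $g\in\langle w\rangle$, they have the same endpoints in $\partial A$, so they run along the same line of the tree $\widetilde Y$. All vertices on this line then have valence $2$, contradicting $\chi<0$.

Otherwise $\xi=gw^\infty$ is given by an infinite reduced word in the $w_j$ beginning $w^if$, for some $i$ and $f$ as above. This word is a broken geodesic with Gromov products at most $\tau$ and segments of length $n\ge100\tau$. Hence $w^ip_f$ is within $O(1)$ of a center of the ideal triangle $(w^{-\infty},w^\infty,\xi)$.

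The three vertices of this triangle are also images of ends of $\widetilde Y$. Their median in $\widetilde Y$ is a vertex on the first boundary line. Since $Y$ is folded, its image is within $O(1)$ of all three sides of the triangle, and so within $O(1)$ of $w^ip_f$. As $\ell$ is $w$-invariant, this contradicts the choice of cuts.
\end{proof}

\subsection{The Random Surface Subgroup Theorem}

\begin{theorem}[Random Surface Subgroup]\label{thm:existence}
Let $H$ be a random graph of hyperbolic groups of length $n$. With probability $1-O(e^{-Cn})$, the group $H$ has a closed hyperbolic surface subgroup which is not conjugate into a vertex group. For every $\epsilon>0$, with probability tending to $1$, there is one of genus at most $(1+\epsilon)\mathfrak h\,n/\log n$.
\end{theorem}
\begin{proof}
The edge maps are injective by Lemma~\ref{lem:cancel}. Choose an edge $e$ realizing $\mathfrak h$. At each of its ends apply Propositions~\ref{prop:marking}(1), \ref{prop:build} and \ref{prop:incompressible}, and glue by Lemma~\ref{lem:glue}. This proves the first claim. Using Proposition~\ref{prop:marking}(2) instead, with a smaller $\epsilon$, gives $-\chi(Y_\pm)\le(1+\epsilon/2)h_e^\pm n/\log n$. This proves the second.
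\end{proof}

\section{The least genus}

From now on the vertex groups are free, implied constants may depend on anything but $n$, and {\em with high probability} means with probability tending to $1$.

\subsection{Core graphs}\label{ss:core}

Fix a vertex group of rank $l$, with rose $X$. Put $q=2l-1$ and $m=\log n/\log q$. Let $Z\to X$ be the disjoint union of the immersed core graphs of the incident edge groups, one for each end of an edge. We write $|\cdot|$ for the number of edges of a graph. A {\em topological edge} is a maximal arc without branch vertices in its interior; on a circle component we treat one chosen vertex as a branch vertex.

Given the preceding letters of a random reduced word, each value of the next letter has probability at most $1/q$. So, with high probability, no subword of length $C\log n$ occurs twice in the random words and their inverses. It follows that $Z$ is obtained from roses by folding and pruning segments of length $O(\log n)$, and that:
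\begin{enumerate}
\item[(Z1)] $Z$ has one of $n^{O(1)}$ shapes, it has $O(1)$ topological edges, and its immersed loops have length at least $n-O(\log n)$;
\item[(Z2)] no word of length $C\log n$ is read along two different immersed paths in $Z$, for a suitable $C$.
\end{enumerate}
For any fixed bound, we also have with high probability:
\begin{enumerate}
\item[(Z3)] no nonzero integral $1$-cycle in $Z$ with coefficients within that bound maps to $0$ in $H_1(X)$.
\end{enumerate}
Indeed, inverting any of the maximal powers of one generator in a random word preserves its law. With high probability there are linearly many such powers. So the exponent sum of that generator takes any given value with probability $o(1)$, and there are only boundedly many relations to exclude.

An {\em identification} is an equivalence relation on the oriented edges of $Z$ which respects reversal and identifies no edge with its reverse. Its {\em saving} is $|Z|$ minus the number of unoriented classes. It {\em holds} if equivalent edges have the same label.

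\begin{lemma}\label{lem:union}
Suppose that for each shape of $Z$ and each integer $0\le j\le O(n)$ we are given, without reference to the labels, a family of at most $n^je^{o(n)}$ identifications. With high probability, every member of the $j$-th family which holds has saving at most $mj+o(n)$, uniformly in $j$.
\end{lemma}
\begin{proof}
For a given shape, assign to each edge of $Z$ a letter of the random words which maps to it. Expose the letters in order. An identification with saving $\sigma$ prescribes $\sigma$ letters in terms of earlier ones, so it holds with probability at most $q^{-\sigma}$. Now use $q^m=n$ and a union bound.
\end{proof}

\subsection{Essential surfaces}

Let $S$ be a compact connected oriented surface with nonempty boundary, other than a disk. A map from $S$ to the mapping cylinder of $Z\to X$, with $\partial S$ mapping to $Z$, is {\em essential} if it is $\pi_1$-injective and no essential arc is homotopic rel endpoints into $Z$. We take $\partial S\to Z$ to be an immersion, and write $Z_0$ for its image and $r=-\chi(S)$.

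\begin{proposition}\label{prop:lower}
Fix $C$ and $\epsilon>0$. With high probability, every essential surface with $r\le Cn/\log n$ satisfies $mr\ge|Z_0|-\epsilon n$.
\end{proposition}

The proof occupies this subsection and the next two. Following Culler \cite{Culler}, make $S\to X$ transverse to the midpoints of the edges. By injectivity we can remove closed curves from the preimage. The remaining {\em transverse arcs} cut $S$ into disks. They are dual to a fatgraph $Y$, with edges labeled by generators, such that $S=S(Y)$. This fatgraph need not be folded.

Each transverse arc is essential, since $\partial S$ is immersed in $X$. So the two sides of an edge of $Y$ map to {\em different} edges of $Z$; otherwise the arc would be homotopic into $Z$. By (Z2), $Y$ is not a circle, and its at most $3r$ topological edges have length $O(\log n)$. Hence $\partial S$ has length $O(n)$. By (Z1) it consists of $O(1)$ arcs, each covering a topological edge of $Z$. By (Z3), each such edge is covered equally often in its two directions.

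Let $Q$ be the graph obtained from $Z_0$ by identifying the two sides of every edge of $Y$, and put $\rho=b_1(Q)$. The graph $Q$ is connected, and $Z_0\to Q$ is an immersion which covers every edge at least twice. It defines an identification which holds and has saving $|Z_0|-|Q|$. Among all the fatgraphs obtained from our map by homotopy rel boundary, choose one with $|Q|$ maximal.

Call the images in $Q$ of branch vertices of $Z$ {\em marked}. At an unmarked vertex $x$, the {\em Whitehead graph} has a node for each half-edge at $x$. It has an edge for each vertex of $Z_0$ over $x$, joining the images of the two half-edges there.

\begin{lemma}\label{lem:whitehead}
The Whitehead graph at $x$ is connected after deleting any one node.
\end{lemma}
\begin{proof}
Suppose that deleting the node $e$ separates the other nodes into a red set and a blue set. Each vertex of $Z_0$ over $x$ has a half-edge not over $e$, which gives it a well-defined color. This colors the corners of $Y$ over $x$, and the edges of $Z_0$ over $e$.

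Both colors occur. By the definition of $Q$, some vertex of $Y$ has corners of both colors. At such a vertex, each maximal run of red corners is bounded by two half-edges over $e$. The two corresponding transverse arcs map to the same midpoint, and the vertex disk lies on the same side of both. Join them by a band in the vertex disk which cuts off the red run. This surgery is realized by a homotopy rel boundary.

Do this for all such runs simultaneously. Afterwards every edge of $Y$ over $e$ has two sides of the same color, and the other edges are unchanged. So the class of $e$ splits, contradicting the maximality of $|Q|$.
\end{proof}

We will show that, with high probability and for any fixed $\epsilon>0$,
\begin{align}
|Z_0|-|Q|&\le m(r-\rho)+\epsilon n,\label{eq:first}\\
|Q|&\le m\rho+\epsilon n.\label{eq:second}
\end{align}
Their sum is Proposition~\ref{prop:lower}.

\subsection{Counting surfaces}

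By a {\em map} in this subsection we mean a connected graph embedded in a closed oriented surface, with disks as complementary regions.

\begin{lemma}\label{lem:maps}
The number of maps of genus $g$ with $E\le n/2$ edges is at most $2^{O(E)}n^{2g}$.
\end{lemma}
\begin{proof}
We use the usual tree--cotree decomposition. Choose a spanning tree, and a spanning tree of the dual graph which does not cross it. There are $2g$ edges left over. Walk around the first tree, recording its shape and the kinds of the half-edges passed; this gives $2^{O(E)}$ possibilities. The leftover half-edges can be paired in at most $(4g)^{2g}\le n^{2g}$ ways. The tree and the leftover edges cut the surface into one disk, and the remaining edges are disjoint chords of it. There are $2^{O(E)}$ such systems of chords.
\end{proof}

\begin{lemma}\label{lem:first}
With high probability, $\rho=O(r)$ and \eqref{eq:first} holds.
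\end{lemma}
\begin{proof}
Glue the $O(1)$ arcs of $\partial S$ in pairs, each to an oppositely oriented arc over the same topological edge of $Z$. We get a closed oriented surface $\bar S$ of genus $\bar g$, with $2\bar g\le r+O(1)$. The boundary becomes a graph $\bar Z\subset\bar S$, and the transverse arcs join up into disjoint closed curves, the {\em leaves}.

Let $\bar Q$ be the graph dual to the leaves, and let $\bar\rho=b_1(\bar Q)$. Some $\bar\rho$ leaves do not jointly separate $\bar S$, so $\bar\rho\le\bar g$. The graph $Z_0$ is obtained from $\bar Z$ by $O(1)$ identifications of vertices, followed by folds. The same moves turn $\bar Q$ into $Q$. Folds do not increase $b_1$, so $\rho\le\bar\rho+O(1)=O(r)$.

We count the configurations consisting of $\bar S$, $\bar Z$ and the leaves, for given $\bar g$ and $\bar\rho$. Each complementary region of the leaves has a spine, with a node for each vertex of $Y$ or of $\bar Z$ in the region, and an edge for each corner of $Y$. Nodes have the same valence as in $Y$ or $\bar Z$. Let $\Phi$ be the union of the spines which are not circles. It has $O(r)$ topological edges. Its complement consists of $O(r)$ annuli, each containing parallel leaves and crossed by parallel arcs of $\bar Z$.

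Add to $\Phi$ one such crossing arc in each annulus, and suppress the remaining $2$-valent nodes. This gives a map with $O(r)$ edges. To recover the configuration it suffices to know which edges are crossing arcs, which nodes come from $Y$, how many nodes were suppressed on each edge, and how many leaves lie in each annulus. These numbers have sum $O(n)$. Since $r=O(n/\log n)$, there are $e^{o(n)}$ choices for all this data.

Now choose $\bar\rho$ annuli which do not jointly separate $\bar S$, and delete their crossing arcs. What is left is a map of genus $\bar g-\bar\rho$. By Lemma~\ref{lem:maps} there are at most $2^{O(r)}n^{2\bar g-2\bar\rho}$ of these. The deleted arcs can be restored in at most $2^{O(r)}n^{\bar\rho}$ ways, by choosing the corners at which they end and pairing them. So there are at most $n^{2\bar g-\bar\rho}e^{o(n)}$ configurations.

A configuration, together with one of $n^{O(1)}$ choices for $\bar Z\to Z$, determines the identification. Apply Lemma~\ref{lem:union} with $j=2\bar g-\bar\rho\le r-\rho+O(1)$.
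\end{proof}

\subsection{The length of the quotient}

\begin{lemma}\label{lem:second}
With high probability, \eqref{eq:second} holds.
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:second} with error $O(\epsilon n)$, where the implied constant does not depend on $\epsilon$.

\smallskip
{\em Step 1: collapsing.} The graph $Q$ has no vertices of valence $1$. So its branch vertices and marked vertices divide it into $O(r)$ arcs. Call such an arc {\em thin} if it is shorter than $\epsilon m$. The thin arcs have total length $O(\epsilon n)$. A {\em cluster} is a component of the union of the thin arcs, branch vertices and marked vertices.

Collapse to a single point $*$ all clusters which contain a cycle, contain a marked vertex, or meet more than $1/\epsilon$ arcs. At most $O(\epsilon r+1)$ of these are trees. So $b_1$ increases by $O(\epsilon r+1)$ at most, and the length decreases by $O(\epsilon n)$.

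Next, as long as there is a nontrivial reduced path from $*$ to $*$ of length at most $m$, collapse its image to $*$. Each such move lowers $b_1$ by at least $1$ and the length by at most $m$. Call the final graph $R$. It remains to show that
\begin{equation}\label{eq:R}
|R|\le m\,b_1(R)+o(n).
\end{equation}

Let $t$ be the valence of $*$. Cut $R$ open at $*$ to get a graph $R^\circ$ with $t$ vertices of valence $1$, its {\em tips}. Then $b_1(R)=t-\chi(R^\circ)$. The preimage of $R\setminus\{*\}$ in $Z_0$ consists of $P$ open arcs, of total length $W$ say. Each gives a reduced path in $R^\circ$ from tip to tip, of length greater than $m$. In particular $P=O(n/m)$.

\smallskip
{\em Step 2: an encoding.} We claim that
\begin{equation}\label{eq:encode}
W-|R|\le m\,(P-\chi(R^\circ))+o(n).
\end{equation}
The left side is the saving of the identification defined by mapping the $P$ arcs to $R^\circ$. We encode this identification by pointers, in the manner of Ziv--Lempel \cite{ZL}.

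The surviving clusters are trees meeting at most $1/\epsilon$ arcs. So valences in $R^\circ$ are at most $2/\epsilon$, and the $P$ paths pass through branch vertices only $O_\epsilon(n/m)$ times in all. Record the $P$ arcs and the positions of these passages; there are $e^{o(n)}$ choices. Now trace the paths in turn, building $R^\circ$ as we go. At each passage, record whether the next edge is new or, if not, which existing edge it is. This again gives $e^{o(n)}$ choices. At a $2$-valent vertex nothing need be recorded, since an old edge is followed by an old edge and a new edge by a new one.

Finally, record a pointer to an existing vertex whenever a path starts at an old tip, or a new edge ends at an old vertex. Starting at a new tip raises the Euler characteristic by $1$, and a new edge ending at an old vertex lowers it by $1$. So there are exactly $j=P-\chi(R^\circ)$ pointers. Each has $O(n)$ possible values, and $j=O(n/m)$. There are thus at most $n^je^{o(n)}$ such identifications, and Lemma~\ref{lem:union} gives \eqref{eq:encode}.

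\smallskip
{\em Step 3: excess multiplicity.} Let $s(e)\ge2$ be the number of edges of $Z_0$ over an edge $e$ of $R$. Put $d=\lfloor m/2\rfloor$. By Step 1, the ball of radius $d$ about $*$ is a tree. For $1\le i\le d$, let $\Sigma_i$ be the sum of $s(e)-2$ over the edges at depth $i$ in this tree. Then $\Sigma_1=2P-2t\ge0$.

Consider a vertex at depth $i$ with $1\le i<d$. Let $e$ be its edge towards $*$, and let $e_1,\dots,e_a$ be its other edges. By Lemma~\ref{lem:whitehead}, at least $a-1$ edges of its Whitehead graph avoid $e$. Hence $s(e_1)+\dots+s(e_a)\ge s(e)+2(a-1)$, and it follows that $\Sigma_{i+1}\ge\Sigma_i$. Therefore
$$W-2|R|=\sum_e(s(e)-2)\ge d\,(2P-2t)\ge m(P-t)-2P .$$
Subtracting this from \eqref{eq:encode} gives $|R|\le m(t-\chi(R^\circ))+o(n)$, which is \eqref{eq:R}.
\end{proof}

This completes the proof of Proposition~\ref{prop:lower}.

\subsection{The Least Genus Theorem}

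\begin{theorem}[Least Genus]\label{thm:genus}
Let $H$ be a random graph of free groups of length $n$, whose vertex groups have rank at least $2$ and are generated by free bases. Then $g(H)\log n/n\to\mathfrak h$ in probability.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:existence}. For the lower bound, assume that Proposition~\ref{prop:lower} holds at every vertex, with $C=2\mathfrak h$. Let $S$ be a closed orientable surface of genus between $1$ and $\mathfrak h\,n/\log n$, with a $\pi_1$-injective map to the graph of spaces for $H$. Make the map transverse to the edge spaces, with as few curves of intersection as possible. The curves are essential, and there is at least one since $\pi_1S$ is not free.

Let $S'$ be one of the complementary pieces. It maps to the mapping cylinder of some $Z\to X$. If an essential arc in $S'$ is homotopic into $Z$, push a neighborhood of it into $Z$ and cut along it. Repeat for as long as possible, and push the resulting disks into $Z$ too. We are left with a subsurface $S''\subset S'$ whose components are essential in the sense above, and whose complement maps into $Z$. Each component of the complement contains a component of $\partial S'$, so $-\chi(S'')\le-\chi(S')$.

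If $S''$ were empty we could push $S'$ across an edge space, removing curves. So $S''$ is nonempty. Since $S'$ is connected, every component of $Z$ met by $\partial S'$ is also met by $\partial S''$. By (Z1), $\partial S''$ covers at least $n-O(\log n)$ edges in each component that it meets.

Now take one of the curves, lying over an edge $e$. Its two sides lie over the two ends of $e$. If they belong to different pieces, apply Proposition~\ref{prop:lower} to a component of $S''$ in each. If they belong to the same piece, then $\partial S''$ meets two different components of $Z$, and we apply the proposition to the one or two components of $S''$ involved. In either case
$$-\chi(S)\ge(1-2\epsilon)(h_e^-+h_e^+)\frac{n}{\log n}\ge(1-2\epsilon)\frac{2\mathfrak h\,n}{\log n}$$
for large $n$. Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:limits}
For general hyperbolic vertex groups we have proved only the upper bound on the genus. A lower bound for surfaces not conjugate into a vertex group would need further hypotheses. For instance, in an amalgam of two copies of $F_2\times\Z/2$ along a free group, the product of the two central involutions has infinite order and centralizes the edge group. So that amalgam contains $\Z^2$ for every $n$.
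\end{remark}

\end{document}
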